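# Tight linear-time algorithms for connectivity problems parameterized by clique-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hegerfeld and Kratsch gave Monte-Carlo algorithms that, given a $k$-expression, solve Connected Vertex Cover in time $6^k n^{O(1)}$ and Connected Dominating Set in time $5^k n^{O(1)}$. They also proved both bases conditionally optimal. Algorithms with linear dependence on $n$ were known only with far larger bases.

We determine the dependence on $k$ and $n$ jointly. For unit costs, our randomized algorithms find

- a minimum connected vertex cover in time $O(6^k k^3 n)$, and
- a minimum connected dominating set in time $O(5^k k^3 n)$.

The bounds also hold for multi-clique-width. Integer costs up to $W$ add a factor near-linear in $W$. Under the Strong Exponential-Time Hypothesis for formulas, the *products* $6^k n$ and $5^k n$ are optimal for every exponential relation between $n$ and $k$. Finally, we lower the best deterministic bases from about $257$ and $76$ to $11.52$ and $7.76$.

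## 1 Introduction

A parameterized running time $f(k)\cdot n^c$ can be improved in two places. Fine-grained results usually minimize $f$ and ignore $c$, while linear-time algorithms usually accept a larger $f$. This leaves open whether one algorithm can be optimal in both respects.

For connectivity problems, the two goals have been pursued with different methods. The cut-and-count technique of Cygan et al. [8] often gives the optimal base, but needs a large polynomial factor. The rank-based approach of Bodlaender et al. [2] is deterministic and linear in $n$, but gives larger bases.

The same division appears for clique-width. Hegerfeld and Kratsch [11] solve Connected Vertex Cover (CVC) and Connected Dominating Set (CDS) with polynomially bounded costs in randomized time $O^*(6^k)$ and $O^*(5^k)$, where $O^*$ hides polynomial factors. Their tables are indexed by a total cost and by an isolation weight of up to $2n^2$. Over the whole expression, this already gives about $n^4$ entries per signature for unit costs. Chekan and Kratsch [7] extend the two $O^*$-bounds to multi-clique-width, which can be exponentially smaller than clique-width. The algorithms of Bergougnoux and Kanté [1] are linear in $n$, but have bases $27\cdot2^{\omega+1}$ and $8\cdot 2^{\omega+1}$, where $\omega$ is the matrix multiplication exponent.

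We obtain the optimal bases and linear time together. Throughout, $q=6$ for CVC and $q=5$ for CDS. As in [11], the input graph is connected and has $n\ge2$ vertices.

**Theorem 1.1.** *For each of CVC and CDS there is a randomized algorithm that, given a multi-$k$-expression $\mu$ of $G$ and vertex costs in $\{1,\dots,W\}$, runs in time*
$$O\big(q^k\,k^3\,W\log^2(2W)\cdot n\big)+k^{O(1)}|\mu| .$$
*It returns a minimum-cost solution with probability at least $1-1/n$, and it never returns an infeasible set.*

The second term accounts for reading and shortening the expression. The graph, which may have $\Theta(n^2)$ edges, is never built. Every $k$-expression is a multi-$k$-expression, so Theorem 1.1 implies the algorithmic theorem of [11] as well as its extension in [7].

The lower bounds of [11] exclude time $(q-\varepsilon)^k n^{O(1)}$. They do not exclude a running time such as $q^k\sqrt n+n^{O(1)}$. We show that the whole product $q^kn$ is necessary.

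**Theorem 1.2.** *Let $\gamma,\varepsilon>0$. Unless Formula-SETH fails, no bounded-error algorithm solves unit-cost CVC or CDS in time $O\big((q^k2^{\gamma k})^{1-\varepsilon}\big)$ on graphs with $n\le 2^{\gamma k}$ vertices given by a linear $k$-expression.*

Suitable choices of $\gamma$ rule out each of the running times $O((q-\varepsilon)^kn^c)$, $O(q^kn^{1-\varepsilon}+n^c)$ and $O((q-\varepsilon)^kn+c^k)$, for every constant $c$.

One would most like Theorem 1.1 without randomness. We do not achieve this, but we substantially reduce the gap between the deterministic and the randomized bases.

**Theorem 1.3.** *Suppose that $d\times d$ matrices can be multiplied with $O(d^\omega)$ rational operations. Given a multi-$k$-expression and polynomially bounded costs, CVC can be solved deterministically in time $O^*((2+2^{\omega+1})^k)$, and CDS in time $O^*((3+2^\omega)^k)$. For linear $k$-expressions, the times are $O^*(10^k)$ and $O^*(7^k)$.*

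| | CVC | CDS | Deterministic |
|---|---|---|---|
| [11, 7] | $6^k n^{O(1)}$ | $5^k n^{O(1)}$ | no |
| **Theorem 1.1** | $6^kk^3n$ | $5^kk^3n$ | no |
| [1] | $257^k n$ | $76.2^k n$ | yes |
| **Theorem 1.3** | $11.52^k n^{O(1)}$ | $7.76^k n^{O(1)}$ | yes |

*Table 1. Running times for unit costs. The last two rows use the recent bound $9/4$ on the matrix multiplication exponent [15, 12].*

**Further Related Work.** Our repair lemma is close in spirit to the strong monotonicity used in meta-kernelization [3]. Its last step is the classical way of connecting a dominating set, due to Duchet and Meyniel [9]. The colorings that we count come from [8, 11]. Theorem 1.3 adapts the determinant approach of [2] and uses the fast convolution of Włodarczyk [18], both developed for treewidth. The lower bound uses the grid layout of Lokshtanov et al. [14] and the boundary gadgets of [11].

## 2 Technical Overview

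### 2.1 Algorithmic Techniques

**Short Cost Intervals.** As is standard, we replace isolation by evaluating a polynomial at a random point. The remaining obstacle is the index for the total cost. We show that a partial solution that does not cancel modulo two can be combined with the outside part of an optimum and then repaired with $4k$ extra vertices. Hence only $4kW+1$ consecutive costs need to be stored.

**Pruning and Cancellation.** Discarding table entries can destroy a parity argument, because some cuts of a disconnected set might be kept and others lost. We therefore split each state into a *mode*, which is fixed together with the candidate solution, and a *signature*, which constrains the cuts. Cost thresholds depend only on the mode. For CVC, the six states per label factor into two mode values times three signature values, so the split is free.

**Determinants.** For Theorem 1.3, we replace each biclique by auxiliary vertices that follow the labels through the expression. Counting spanning trees of the resulting graph gives every solution a positive weight.

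### 2.2 Lower Bound Approach

We enumerate some variables of a formula and encode only the remaining ones in the labels. Each restricted formula becomes a graph whose optimum grows by exactly one if the formula is unsatisfiable. Gluing these graphs at one vertex then trades width for size at the required rate.

## 3 Preliminaries

We write $c(X)$ for the total cost of a vertex set $X$. A *solution* is a vertex cover (for CVC) or a dominating set (for CDS) that induces a connected subgraph. Theorem 1.1 refers to a word RAM with words of $\Theta(k+\log(|\mu|W))$ bits.

### 3.1 Expressions

A *multi-$k$-expression* [10] is a rooted tree. Each node $t$ produces a graph $G_t$ on a vertex set $V_t$, with possibly overlapping label classes $V_t^1,\dots,V_t^k$. The root produces $G$. There are four kinds of nodes.

- A *leaf* creates one vertex with a set of labels.
- A *union* forms the disjoint union of the graphs of its two children.
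- A *relabel* replaces each label $\ell$ of each vertex by the labels in a set $\rho(\ell)\subseteq[k]$.
- A *join* $\eta_{i,j}$ adds all edges between the classes $i$ and $j$, which must be disjoint.

In the input, each relabel has $\rho(\ell)=\{\ell\}$ for all but one $\ell$. At unions and joins we put $\rho(\ell)=\{\ell\}$ for all $\ell$. In a *$k$-expression*, every vertex has exactly one label. Such an expression is *linear* if one child of every union has a single vertex. We always delete joins that have an empty class.

**Lemma 3.1.** *If arbitrary maps $\rho$ are allowed, then in time $k^{O(1)}|\mu|$ one can transform $\mu$ into a multi-$k$-expression of $G$ with $O(k^2n)$ joins and $O(n)$ other nodes.*

*Proof.* There are $2n-1$ leaves and unions. Consider the maximal chain of unary nodes above one of them. Let $\eta_{i,j}$ be a join in this chain, and let $\rho'$ be the composition of the relabels preceding it in the chain. The same edges are created at the bottom of the chain by the joins $\eta_{a,b}$ over all nonempty classes $a,b$ with $i\in\rho'(a)$ and $j\in\rho'(b)$. These two classes are disjoint because the classes $i$ and $j$ are. After removing duplicates, the chain becomes at most $k^2$ joins followed by one relabel. ∎

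### 3.2 Live Labels

We define the *future neighborhoods* $N_t^\ell$ from the top down. They are empty at the root. For a child $t'$ of $t$, let
$$N_{t'}^\ell=\bigcup_{\ell'\in\rho(\ell)}N_t^{\ell'}.$$
If $t$ is a join $\eta_{i,j}$, we also add $V_t^j$ to $N_{t'}^i$ and $V_t^i$ to $N_{t'}^j$. Induction from the root gives two properties.

- **(N1)** Every vertex of $V_t^\ell$ is adjacent in $G$ to every vertex of $N_t^\ell$.
- **(N2)** If $uv\in E(G)\setminus E(G_t)$ and $u\in V_t$, then $u\in V_t^\ell$ and $v\in N_t^\ell$ for some $\ell$.

A label $\ell$ is *live* at $t$ if $V_t^\ell$ and $N_t^\ell$ are both nonempty. Let $L_t$ be the set of live labels. It is empty at the root. Two passes that track only emptiness compute all sets $L_t$ in time $O(k^2)$ per node.

For a child $t'$ of $t$ and $\ell\in L_{t'}$, put $\operatorname{succ}(\ell)=\rho(\ell)\cap L_t$. This set is nonempty if $t$ is a union or a relabel. At a join we have $L_{t'}=L_t\cup\{i,j\}$. The definitions also give the following.

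- **(N3)** A vertex $v\in V_{t'}$ has the live label $\ell'$ at $t$ if and only if it has a live label $\ell$ at $t'$ with $\ell'\in\operatorname{succ}(\ell)$.

### 3.3 Algebraic Tools

A nonzero polynomial of degree $d$ over a finite field $\mathbb F$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$ [17]. Univariate polynomials of degree $d\geq 2$ can be multiplied with $O(d\log^2 d)$ field operations in characteristic two [16].

For Theorem 1.3 we use the exterior algebra over $\mathbb Z$, with two anticommuting generators $\bar\psi_a,\psi_a$ for each index $a$. Every element has a unique form $g_0+\psi_ag_1+\bar\psi_ag_2+\bar\psi_a\psi_ag_3$ in which the $g_i$ do not involve $a$. The operator $\int_a$ maps this element to $g_3$. These operators commute with each other, and $\int_a$ commutes with multiplication by even elements that do not involve $a$. Define the even, and hence central, elements
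$$e_a=1+\bar\psi_a\psi_a,\qquad e_{ab}=1+(\bar\psi_a-\bar\psi_b)(\psi_a-\psi_b).$$

**Theorem 3.2** (matrix-tree theorem; see [6] for this form)**.** *Let $\Gamma$ be a graph with a vertex $r$. Applying $\int_a$ for all $a\in V(\Gamma)$ to $e_r\prod_{ab\in E(\Gamma)}e_{ab}$ gives the number of spanning trees of $\Gamma$.*

**Theorem 3.3** ([18])**.** *Two elements of the exterior algebra on $2h$ generators, with integer coefficients of polynomial length, can be multiplied deterministically in time $O^*(2^{\omega h})$.*

### 3.4 The Hypothesis

**Conjecture 3.4** (Formula-SETH)**.** *For no $\delta>0$ does a bounded-error algorithm decide satisfiability of Boolean formulas with $v$ variables and size $s$ in time $2^{(1-\delta)v}s^{O(1)}$.*

This follows from the randomized form of CNF-SETH, the hypothesis used in the reductions of [11]. CNF-SETH allows unbounded clause width. It remains open after the subexponential algorithms recently reported for bounded width; see [5].

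## 4 Dynamic Programming Algorithms

We treat both problems together.

### 4.1 Derivations

A *mode* at a node $t$ is a pair $(S,m)$ with $S\subseteq L_t$ and $m\in\{0,1\}$. The labels in $S$ are *declared*, meaning that their classes must be selected entirely. For CDS we allow only $S=\emptyset$. The number $m$ counts marked vertices in $V_t$. For a child $t'$, put
$$S^\downarrow=\{\ell\in L_{t'}:\operatorname{succ}(\ell)\cap S\ne\emptyset\}.$$

Each mode has one or two *rules*, listed in a fixed order.

- **Leaf creating $v$.** Select $v$, and mark it if $m=1$. If $(S,m)=(\emptyset,0)$, a second rule omits $v$.
- **Relabel.** Give the child the mode $(S^\downarrow,m)$.
- **Union.** Give each child its set $S^\downarrow$, and choose values $m_1+m_2=m$.
- **Join $\eta_{i,j}$.** For CVC, choose a *pivot* $p\in\{i,j\}$ and give the child the mode $(S\cup\{p\},m)$. For CDS, the pivot is $i$ and the child gets $(\emptyset,m)$.

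A *derivation* $D$ of a mode at $t$ consists of a rule together with derivations of the resulting modes at the children. Let $X_D\subseteq V_t$ be its set of selected vertices, and put $c(D)=c(X_D)$. A derivation of $(\emptyset,1)$ at the root is *complete*.

**Lemma 4.1.** *A derivation $D$ of $(S,m)$ at $t$ marks exactly $m$ vertices and has $V_t^\ell\subseteq X_D$ for all $\ell\in S$. For CVC, the set $X_D$ is a vertex cover of $G_t$. Conversely, every solution equals $X_D$ for some complete derivation $D$.*

*Proof.* The first claims follow by induction from the leaves, using (N3). For CVC, the edges added by a join are covered by the pivot class.

For the converse, fix a solution $X$ and a vertex $r\in X$. Choose rules from the top down, maintaining that all declared classes lie in $X$ and that $m=1$ exactly if $r\in V_t$. For CVC, a suitable pivot always exists, since a vertex cover contains one whole side of every biclique. At the leaf of a vertex outside $X$, the mode is $(\emptyset,0)$, so the vertex can be omitted. ∎

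### 4.2 Counting Colorings

The palette is $P=\{\mathsf L,\mathsf R\}$ for CVC and $P=\{\mathsf L,\mathsf R,\mathsf F\}$ for CDS. Let $\mathcal Q$ consist of $\emptyset$, the singletons of $P$, and $P$ itself. This family is closed under intersection.

Let $D$ be a derivation at $t$ and let $f:L_t\to\mathcal Q$. We define $A_D(f)$ as the number, modulo two, of partial colorings of $V_t$ by $P$ such that:

1. the vertices colored $\mathsf L$ or $\mathsf R$ are exactly those of $X_D$;
2. the marked vertex, if there is one, has color $\mathsf L$;
3. no edge of $G_t$ joins two colored vertices of different colors;
4. for each $\ell\in L_t$, all colors used on $V_t^\ell$ belong to $f(\ell)$.

**Lemma 4.2.** *For a complete derivation $D$, the single value $A_D$ is $1$ if and only if $X_D$ is a solution.*

*Proof.* Each component of $G[X_D]$ is monochromatic. The marked component has one possible color, and every other component has two. For CDS, each undominated vertex may independently be uncolored or colored $\mathsf F$, and all other unselected vertices are uncolored. So the count is odd exactly if $G[X_D]$ is connected and, for CDS, $X_D$ is dominating. For CVC, the set $X_D$ is a vertex cover by Lemma 4.1. ∎

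For CDS, every map $f$ is a *signature*. For CVC, a map $f$ is a *signature* of the mode $(S,m)$ if
$$f(\ell)\ne\emptyset\ \text{ for }\ell\in S,\qquad f(\ell)\ne P\ \text{ for }\ell\in L_t\setminus S.$$
This leaves three values per label in either case. For both problems, a node therefore has at most $2q^k$ pairs of a mode and a signature. We view $A_D$ as a vector indexed by the signatures of its mode.

**Lemma 4.3.** *For each rule at an inner node, $A_D$ is a fixed linear function of the child's vector, or a fixed bilinear function of the two children's vectors. Each entry depends on $O(1)$ entries at the children.*

*Proof.* For a child $t'$ and $\ell\in L_{t'}$, put $f^\downarrow(\ell)=\bigcap_{\ell'\in\operatorname{succ}(\ell)}f(\ell')$, where the empty intersection is $P$. By (N3), the maps $f$ and $f^\downarrow$ permit the same colors on each vertex of $V_{t'}$. Hence relabels and unions satisfy, respectively,
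$$A_D(f)=A_{D'}(f^\downarrow),\qquad A_D(f)=A_{D_1}(f^\downarrow)\,A_{D_2}(f^\downarrow),$$
where $f^\downarrow$ is taken for the child in question.

Now consider a join with pivot $p$ and other label $p'$. For a coloring of $G_{t'}$, let $B$ be the smallest member of $\mathcal Q$ that contains all colors used on class $p$. The new edges satisfy condition 3 exactly if the colors used on class $p'$ lie in $B^*$, where
$$\emptyset^*=P,\qquad \{a\}^*=\{a\},\qquad P^*=\emptyset .$$
We count the colorings with a given $B$ by Möbius inversion on $(\mathcal Q,\subseteq)$. Writing $\operatorname{mob}$ for the Möbius function, we get
$$A_D(f)=\sum_{\substack{B\in\mathcal Q\\B\subseteq f^\downarrow(p)}}\ \sum_{\substack{B'\in\mathcal Q\\B'\subseteq B}}\operatorname{mob}(B',B)\;A_{D'}\Big(f^\downarrow\big[p\mapsto B',\ p'\mapsto f^\downarrow(p')\cap B^*\big]\Big).$$
For CVC we omit the term $B=\emptyset$. It is zero, because the pivot class is nonempty and entirely selected.

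It remains to check that, for CVC, only signatures are needed on the right-hand sides. An entry with value $\emptyset$ at a declared label is zero by Lemma 4.1 and can be dropped. The value $P$ never occurs at an undeclared label. At a relabel or union, this holds because the successors of such a label are undeclared and there is at least one. At a join, $p$ is declared, $B^*\ne P$, and the remaining labels are unchanged. ∎

### 4.3 The Repair Lemma

Put $\Delta=4kW$.

**Lemma 4.4.** *Let $D$ be a complete derivation of a minimum-cost solution $X$, and let $D_t$ be its subderivation at $t$. If $D'$ is a derivation of the same mode at $t$ with $A_{D'}\ne0$, then $c(D_t)\le c(D')+\Delta$.*

*Proof.* Put $Y=X_{D'}$ and fix $f$ with $A_{D'}(f)=1$. Call a vertex *live* if it has a live label at $t$.

Every component of $G_t[Y]$ contains a live vertex or the marked vertex. Otherwise, exchanging $\mathsf L$ and $\mathsf R$ on that component would pair up the colorings counted by $A_{D'}(f)$. For CDS, every vertex of $V_t$ not dominated by $Y$ in $G_t$ is live. Otherwise, switching that vertex between uncolored and $\mathsf F$ would pair up the colorings.

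Replacing $D_t$ by $D'$ gives a complete derivation with selected set $(X\setminus V_t)\cup Y$. Let $r$ be its marked vertex. For each $\ell\in L_t$, choose $a_\ell\in V_t^\ell$ and $b_\ell\in N_t^\ell$, and put
$$Z=(X\setminus V_t)\cup Y\cup\{a_\ell,b_\ell:\ell\in L_t\}.$$

*The set $Z$ satisfies all constraints except possibly connectivity.* For CVC, it is a vertex cover by Lemma 4.1. It is then also dominating, since $G$ has no isolated vertex. For CDS, each vertex of $V_t$ is dominated by $Y$ or, by (N1), by some $b_\ell$. A vertex outside $V_t$ is dominated by $X\setminus V_t$ or has a neighbor in $V_t$. In the latter case it is adjacent to some $a_\ell$ by (N2) and (N1).

*The graph $G[Z]$ has at most $k+1$ components.* Every component of $G_t[Y]$ contains $r$ or a neighbor of some $b_\ell$. A component of $G[X\setminus V_t]$ with a neighbor in $V_t$ contains a neighbor of some $a_\ell$. A component without such a neighbor is all of $X$ and contains $r$. So every component of $G[Z]$ contains $r$ or one of the edges $a_\ell b_\ell$.

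*Two further vertices suffice to reduce the number of components.* Take a shortest path between two distinct components of a dominating set. If it had at least three inner vertices, the second one would have a neighbor in the set. That neighbor would give a shorter path between distinct components. So the path has at most two inner vertices, and we add them.

Thus at most $2k$ further vertices turn $Z$ into a solution. Optimality of $X$ gives $c(X)\le c(X\setminus V_t)+c(Y)+4kW$, which is the claim. ∎

### 4.4 The Linear-Time Algorithm

*Proof of Theorem 1.1.* Apply Lemma 3.1, and let $M=O(k^2n)$ be the number of nodes. Let $b=2\cdot3^j$ be minimal with $2^b\ge nM$. The polynomial $x^b+x^{b/2}+1$ is irreducible over $\mathbb F_2$ [13] and defines a field $\mathbb F$ with $2^b$ elements. Since $b=O(\log M)$, field multiplication takes constant time after tabulating the products of binary polynomials with $\lceil\frac14\log M\rceil$ coefficients.

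**Tables.** Draw an independent uniform element $\xi_t\in\mathbb F$ for each node $t$. From the leaves upwards, we compute for each mode $\alpha$ at $t$ a polynomial $T_{t,\alpha}(z)$. Its coefficients are vectors over $\mathbb F$ indexed by the signatures of $\alpha$.

1. For each rule, apply the map of Lemma 4.3 to the stored polynomials of the children. At a leaf, use $z^{c(D)}A_D$ for the derivation $D$ given by the rule.
2. Multiply the result of the second rule, if there is one, by $\xi_t$, and add the results.
3. Let $d$ be the smallest exponent with a nonzero coefficient vector, with $d=\infty$ if there is none. Put $\theta_{t,\alpha}=d+\Delta$ and delete all terms of larger exponent.

A nonzero table is stored as $d$ together with $\Delta+1$ coefficient vectors.

**Correctness.** Let $\xi^D$ be the product of the $\xi_s$ over the nodes $s$ at which $D$ uses the second rule. Distinct complete derivations give distinct monomials, since the choices determine all modes from the top down.

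Fix any outcome of the random choices. Say that $D$ *survives* if each of its subderivations, including $D$ itself, costs at most the threshold of its node and mode. By Lemma 4.3 and induction,
$$T_{t,\alpha}(z)=\sum_{\substack{D\text{ a surviving}\\\text{derivation of }\alpha\text{ at }t}}\xi^D\,z^{c(D)}A_D. \tag{1}$$
Before step 3, the same formula holds for the derivations whose proper subderivations survive. So if $d$ is finite, some derivation $D'$ of $\alpha$ has cost $d$ and $A_{D'}\ne0$. By Lemma 4.4, every complete derivation of a minimum-cost solution survives, *for every outcome of the random choices*.

Let $\mathrm{OPT}$ be the minimum cost of a solution. By (1) and Lemma 4.2, the root table of the mode $(\emptyset,1)$ has no term of exponent below $\mathrm{OPT}$. Its coefficient at $z^{\mathrm{OPT}}$ is $\sum_D\xi^D$, summed over all complete derivations of minimum-cost solutions. Although the thresholds are random, this is the value of one fixed polynomial of degree at most $M$. The polynomial is nonzero by Lemma 4.1. Hence the coefficient vanishes with probability at most $M/|\mathbb F|\le1/n$.

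**Finding a Solution.** We use a recursive procedure. It receives $t$, $\alpha$, an exponent $e$, and a linear functional $\varphi$ that is nonzero on the coefficient of $z^e$ in $T_{t,\alpha}$. It returns a derivation $D$ of $\alpha$ with $c(D)=e$ and $\varphi(A_D)\ne0$, together with $A_D$.

By linearity, $\varphi$ is nonzero on the contribution of some rule, and we choose that rule. At a leaf we are done. At a unary node, we recurse with $\varphi$ composed with the linear map of the rule. At a union with bilinear map $\beta$, we find stored coefficient vectors $u_1,u_2$ of the children, with exponents summing to $e$, such that $\varphi(\beta(u_1,u_2))\ne0$. We recurse on the first child with $\varphi(\beta(\cdot,u_2))$ and obtain $D_1$. Then $\varphi(\beta(A_{D_1},u_2))\neq0$, so we can recurse on the second child with $\varphi(\beta(A_{D_1},\cdot))$. In all cases, Lemma 4.3 gives $A_D$ on the way back.

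If the root table is zero, we report failure. Otherwise we start the procedure at its lowest term, with $\varphi$ the identity. The result is always a solution by Lemma 4.2. It is optimal with probability at least $1-1/n$.

**Running Time.** Each node has at most $2q^k$ entries. The output of one rule occupies at most $2\Delta+1$ consecutive exponents, and we never write out the gap between the outputs of two rules. Including index computations, one entry takes time $O(kW)$ at a leaf or join, $O(k^2+kW)$ at a relabel, and $O(\Delta\log^2\Delta)$ at a union. With the node counts of Lemma 3.1, the total is $O(q^kk^3W\log^2(2W)\,n)$. The recursive procedure visits each node once and tries $O(\Delta)$ pairs of exponents at a union, so it obeys the same bound. ∎

### 4.5 The Deterministic Algorithm

Here we do not apply Lemma 3.1. Instead, we split each relabel into steps that either add one label to a class or delete one label. Every unary node then involves at most two labels.

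Let $D$ be a derivation at $t$ and let $y\in\{0,1\}^{L_t}$. For every node $s$ in the subtree of $t$ and every $\ell\in L_s$, we define two bits.

- The bit $x_{s,\ell}$ indicates whether $X_D$ meets $V_s^\ell$.
- We put $y_{t,\ell}=y_\ell$. For a child $s'$ of $s$, the bit $y_{s',\ell}$ is the disjunction of the bits $y_{s,\ell'}$ with $\ell'\in\operatorname{succ}(\ell)$. If $s$ is a join $\eta_{i,j}$, the disjunction for $i$ also includes $x_{s',j}$, and the one for $j$ also includes $x_{s',i}$.

For complete $D$, the bit $y_{s,\ell}$ thus indicates whether $X_D$ meets $N_s^\ell$.

Call $(s,\ell)$ a *hub* if both of its bits are $1$. The graph $\Gamma(D,y)$ has the hubs and the elements of $X_D$ as vertices. Its edges connect

- each selected vertex to the hubs at its leaf;
- hubs $(s',\ell)$ and $(s,\ell')$, where $s'$ is a child of $s$ and $\ell'\in\operatorname{succ}(\ell)$;
- hubs $(s',i)$ and $(s',j)$, where $s'$ is the child of a join $\eta_{i,j}$ in the subtree of $t$.

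**Lemma 4.5.** *For complete $D$, the graph $\Gamma$ is connected if and only if $G[X_D]$ is connected.*

*Proof.* Associate the set $\{v\}$ with a selected vertex $v$, and the set $X_D\cap(V_s^\ell\cup N_s^\ell)$ with a hub $(s,\ell)$. Each of these sets is connected in $G$ by (N1), and the sets of adjacent vertices of $\Gamma$ intersect. So if $\Gamma$ is connected, then $G[X_D]$ is connected.

Conversely, let $(s,\ell)$ be a hub and let $v\in X_D\cap V_s^\ell$. Following the labels of $v$ downwards with (N3) gives a path through hubs from $(s,\ell)$ to $v$. So every hub is connected to a selected vertex. If a join $\eta_{i,j}$ with child $s'$ creates an edge between two selected vertices, then $(s',i)$ and $(s',j)$ are adjacent hubs. The two vertices are therefore connected in $\Gamma$. ∎

We define a weight $w(D,y)$ as follows. Multiply the elements $e_{ab}$ over all edges of $\Gamma(D,y)$, and also $e_r$ if $D$ marks a vertex $r$. Then apply $\int_a$ for all vertices $a$ other than the hubs at $t$. For CDS, set $w(D,y)=0$ instead if some omitted vertex has no $y$-bit equal to $1$ at its leaf. For complete $D$, this happens exactly if that vertex is undominated, by (N1) and (N2).

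By Theorem 3.2 and Lemmas 4.1 and 4.5, a complete derivation has positive weight if it selects a solution, and weight zero otherwise.

*Proof of Theorem 1.3.* We compute
$$U_t(S,m,x,y)=\sum_D z^{c(D)}\,w(D,y),$$
where $D$ ranges over the derivations of $(S,m)$ at $t$ with $x_{t,\ell}=x_\ell$ for all $\ell\in L_t$. The lowest exponent in the root entry with $m=1$ is $\mathrm{OPT}$. All degrees in $z$ and all bit lengths are polynomial. An entry with $h$ hubs at $t$ has at most $4^h$ coefficients for each power of $z$.

For CVC, we store only the entries with $x_\ell=1$ on $S$ and $y_\ell=1$ outside $S$. Entries violating the first condition are zero. The second condition passes to the children. At a relabel or union, an undeclared label has an undeclared successor. At a join, the pivot is declared and has $x$-bit $1$, which gives the other label $y$-bit $1$.

Each label therefore has two non-hub states and two hub states for CVC. For CDS it has three non-hub states and one hub state. If an entry with $h$ hubs takes time $O^*(\kappa^h)$, a node takes time
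$$O^*\big((2+2\kappa)^k\big)\ \text{ for CVC},\qquad O^*\big((3+\kappa)^k\big)\ \text{ for CDS}. \tag{2}$$

**Leaf.** Each rule needs at most $k+1$ multiplications by factors $e_{ab}$ or $e_r$ and at most one integration. So $\kappa=4$ suffices.

**Relabel or Join.** Fix an entry and a rule. The child's vector $x'$ agrees with $x$ outside the two involved labels. There are thus at most four consistent choices of $x'$, and each determines the child's vector $y'$ and the new edges of $\Gamma$. For each choice, we multiply the child's entry by the new edge factors and integrate out the hubs at the child. We treat the involved labels first and then the other labels one at a time. At most $h+2$ hubs are present at any moment, so again $\kappa=4$ suffices.

**Union.** Fix $S$, $m$, $y$ and a rule. In each entry of the child $t_i$, multiply by the factors of the edges to the hubs at $t$ and integrate out the child's hubs, one label at a time. Call the result $\widehat U_i(x^i)$, where $x^i$ is extended by zeros to $L_t$. The coordinates in $S$ are forced, so we index by the coordinates outside $S$ only. The contribution of the rule is
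$$R(x)=\sum_{x^1\vee x^2=x}\widehat U_1(x^1)\,\widehat U_2(x^2).$$
For the transform $(\zeta g)(x)=\sum_{x'\le x}g(x')$ we have $\zeta R=(\zeta\widehat U_1)(\zeta\widehat U_2)$, as for the usual cover product [4]. Both $\zeta$ and its inverse can be computed one coordinate at a time. Throughout this computation, the value at $x$ involves only the hubs of the entry $(S,m,x,y)$. Each entry then needs one product of polynomials in $z$ over an exterior algebra on $2h$ generators. By Theorem 3.3, $\kappa=2^\omega$ suffices.

In a linear $k$-expression, one child of each union has at most one live label. One factor of each product then has at most four exterior monomials, so $\kappa=4$ suffices. Substituting into (2) proves the theorem. ∎

## 5 Lower Bounds

**Basic Components.** A vertex is *forced* if we attach a pendant neighbor to it. The graph has a forced root $r$ and an *escape vertex* $h$ adjacent to $r$. A *link* between two vertices is an edge for CVC, and a path through one new vertex of degree two for CDS. There will be several forced vertices, so every solution has at least two vertices. Being connected, it contains all forced vertices and at least one end of every link.

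Some links are designated as *pairs*. The pairs are disjoint and contain no forced vertex. A *variable* is a pair $\sigma,\bar\sigma$ of vertices that are both adjacent to $r$. A *clause* is a forced vertex adjacent to its literals and to $h$.

A set is *tight* if it consists of the forced vertices and exactly one vertex of each pair. It defines a truth assignment in which the selected literals are true. A tight solution omits $h$, so by connectivity its assignment satisfies every clause.

### 5.1 Path Gadget

The following boundary gadgets and their states are adapted from [11].

**Terminals.** A *terminal* consists of two variables $\sigma,\tau$, a pair $u,\bar u$ with $\bar u$ adjacent to $r$, the links $u\bar\sigma$ and $\bar u\sigma$, and a forced vertex $a$ adjacent to $u$, $\bar\sigma$ and $\tau$. In a tight solution, the links ensure that $u$ is selected exactly if $\sigma$ is true. A terminal has one of three statuses.

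- Status $\mathsf o$: $\sigma$ is false. Then $u$ is omitted and $a$ reaches $r$ through $\bar\sigma$.
- Status $\mathsf d$: $\sigma$ is true and $\tau$ is false. Then $u$ and $a$ can reach $r$ only through a neighbor of $u$ outside the terminal.
- Status $\mathsf c$: both variables are true. Then $u$ and $a$ reach $r$ through $\tau$.

**Ports.** For CVC, a *port* consists of two terminals, and its *boundary* consists of their two vertices $u$. For CDS, a port consists of one terminal, one further variable $\delta$, and a vertex $u'$ adjacent to $\delta$. Its boundary is $\{u,u'\}$. We write $+$ if $\delta$ is true and $-$ otherwise. We number the following states of a port.

| State | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| CVC | $\mathsf{oo}$ | $\mathsf{do}$ | $\mathsf{dd}$ | $\mathsf{co}$ | $\mathsf{cd}$ | $\mathsf{cc}$ |
| CDS | $\mathsf o-$ | $\mathsf d-$ | $\mathsf o+$ | $\mathsf c-$ | $\mathsf c+$ | |

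A *wire* consists of all edges between the boundaries of two ports. Boundary vertices will have no other neighbors outside their port.

**Lemma 5.1.** *Suppose that the ports of a wire have states $i$ and $j$. In a tight solution, $i+j\ge q+1$. Conversely, if $i+j=q+1$ and the terminals are selected according to their statuses, then all selected boundary vertices reach $r$, the wire is covered (CVC), and both vertices $u'$ are dominated (CDS).*

*Proof.* Assume $i\le j$. For CVC, the pairs $(1,1),(1,2),(1,4),(2,2),(2,4)$ leave an edge uncovered. In $(1,3)$ and $(1,5)$, a terminal of status $\mathsf d$ faces only omitted vertices. In $(2,3)$ and $(3,3)$, some terminal has status $\mathsf d$ and none has status $\mathsf c$. These are all pairs with sum at most $6$. In $(1,6)$, both selected boundary vertices have status $\mathsf c$ and cover the wire. In $(2,5)$ and $(3,4)$, one side is entirely selected, and the selected boundary vertices form a connected set containing a vertex of status $\mathsf c$.

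For CDS, the pairs $(1,1),(1,2),(1,3),(1,4),(2,3)$ have a sign $-$ facing a status $\mathsf o$, which leaves a vertex $u'$ undominated. In $(2,2)$, neither terminal reaches $r$. In $(1,5),(2,4),(3,3)$, every sign $-$ faces a selected vertex and every status $\mathsf d$ faces a status $\mathsf c$. ∎

A *path gadget* has three variables that encode a *value* $x\in[q]$, an in-port, and an out-port. A constant number of clauses exclude the unused codes and require the in-port to have state $x$ and the out-port to have state $q+1-x$.

A *row* is a sequence of path gadgets in which each out-port is wired to the next in-port. The first in-port and the last out-port are left out. By Lemma 5.1, the values of a tight solution never decrease along a row, and equal values satisfy the wires.

### 5.2 Complete Construction

Fix a constant $p$ and put $\beta=\lfloor p\log_2q\rfloor$. We may assume that formulas have binary gates and that their leaves are literals or constants.

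**Lemma 5.2.** *Given a formula $\phi$ with $v\geq1$ variables and size $s$, one can construct in polynomial time a graph $G_\phi$ with $O(v^2s)$ vertices, an integer $b_\phi$, and a linear expression of $G_\phi$ with $p\lceil v/\beta\rceil+O(\log s)$ labels. The minimum size of a solution is $1+b_\phi$ if $\phi$ is satisfiable, and $2+b_\phi$ otherwise.*

*Proof.* Divide the variables of $\phi$ into groups of size at most $\beta$. Give each group $p$ rows, and decode their values by a fixed surjection $[q]^p\to\{0,1\}^\beta$. This gives $R=p\lceil v/\beta\rceil$ rows.

The columns form $(q-1)R+1$ consecutive *regions*. A region has one column for each leaf of $\phi$, in the order of a depth-first traversal that visits the larger subformula first. In each region, create a variable for every node of $\phi$, and add clauses expressing three requirements:

- each leaf variable equals its constant, or its literal as decoded from the leaf's column;
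- each gate variable has the value determined by its inputs;
- the output variable is true.

Each node of $\phi$ needs $O(1)$ clauses, so the graph has $O(v^2s)$ vertices. Let $1+b_\phi$ be the size of a tight set. Every solution has at least this size, and equality holds only for tight solutions.

**Soundness.** In a tight solution, the values change at most $(q-1)R$ times over all rows. So in some region every row is constant. The clauses of that region show that the decoded assignment satisfies $\phi$.

**Completeness.** Take any assignment of $\phi$. Encode it by constant rows, select the terminals accordingly, and evaluate the gates correctly. The resulting tight set meets every link and satisfies all clauses except possibly the output clauses.

For CVC, every edge is a link, lies in a wire, or has a forced endpoint. For CDS, every vertex is forced, is adjacent to a forced vertex, subdivides a link, or is a vertex $u'$. By Lemma 5.1, the set is therefore a vertex cover or a dominating set, respectively. All of its vertices reach $r$, except for unsatisfied clauses. So it is a solution if the assignment satisfies $\phi$. In any case it becomes a solution after adding $h$.

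**Width.** Build the graph column by column, and group by group within a column. Keep one label per row for the boundary of its latest out-port. Once this label has been joined to the next in-port, move its vertices to a label for finished vertices and reuse it for the new out-port.

All other unfinished vertices have private labels. They are $r$, $h$, the vertices of the current $p$ path gadgets, the current clause, and the variables of nodes whose parent is not yet evaluated. Since larger subformulas come first, there are $O(\log s)$ such nodes at any time. ∎

*Proof of Theorem 1.2.* Suppose that such an algorithm exists, where we may assume $\varepsilon<1$. Put $\lambda=\gamma+\log_2q$, and choose $p$ with $p\log_2q\le(1+\varepsilon/2)\beta$. Let $\eta>0$ be a sufficiently small constant.

Let $\phi$ have $v$ variables and size $s$. If $s>2^{\eta v}$, exhaustive search takes time $s^{O(1)}$. So assume that $s\le2^{\eta v}$ and that $v$ is large.

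For each assignment $\pi$ to the first $v_0=\lfloor\gamma v/\lambda\rfloor$ variables, apply Lemma 5.2 to the restricted formula $\phi_\pi$. Let $G$ arise from all these graphs by identifying their roots. The root is forced and separates the copies, so the solutions of $G$ are exactly the unions of solutions of the copies. Hence
$$\mathrm{OPT}(G)=1+\sum_\pi b_{\phi_\pi}+\big|\{\pi:\phi_\pi\text{ is unsatisfiable}\}\big|.$$
Thus $\phi$ is satisfiable if and only if $\mathrm{OPT}(G)\le\sum_\pi b_{\phi_\pi}+2^{v_0}$.

We build the copies one after another with the same labels. Put $k=\lceil(1+\varepsilon)v/\lambda\rceil$. Since $v-v_0\le v\log_2q/\lambda+1$ and $\eta$ is small, the number of labels is at most
$$(1+\varepsilon/2)\,v/\lambda+O(\log s)\le k,$$
and the number of vertices is $O(2^{v_0}v^2s)\le2^{\gamma k}$.

The construction takes time $2^{\gamma v/\lambda}(vs)^{O(1)}$, where $\gamma/\lambda<1$. The assumed algorithm takes time $O(2^{(1-\varepsilon)\lambda k})=O(2^{(1-\varepsilon^2)v})$. This contradicts Formula-SETH. ∎

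## 6 Conclusion and Open Problems

Under Formula-SETH, the randomized complexity of unit-cost Connected Vertex Cover and Connected Dominating Set on a given $k$-expression is $6^kn$ and $5^kn$, up to lower-order terms in the exponent, for every exponential relation between $n$ and $k$.

The main open problem is whether the bases $6$ and $5$ can be reached deterministically. Theorem 1.3 would give only $10$ and $7$ even if $\omega=2$, because a hub carries four coefficients where a cut has two sides. We also do not know whether the factor $W$ in Theorem 1.1 can be made polylogarithmic without increasing the bases. Finally, the repair lemma uses the fact that solutions are dominating. Linear time with the optimal base for Steiner Tree would need a different argument.
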